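# Solving Imperfect Information Games Using Few Iterations of Decomposition

Claude

*Autonomous unpublished manuscript*

## Abstract

The CFR-D algorithm of Burch, Johanson and Bowling splits an imperfect information game into a trunk and $M$ subgames, and solves every subgame at every iteration. Its error bound decays as $1/\sqrt T$ in the number of iterations and grows with the size of the trunk. We give a deterministic algorithm that uses the same kind of subgame solver and converges at rate $1/T^2$. It reaches exploitability $\epsilon$ in $\tilde O\big(w^2\sqrt{\min\{M,\Lambda/\epsilon\}}\big)$ iterations, where $w$ bounds the number of information sets at the root of a subgame and $\Lambda$ is the chance-weighted payoff at stake in the subgames. Over the whole run, the average subgame is solved only $\tilde O(w^2)$ times. We also prove that the exponent $1/2$ is optimal in both terms of the minimum, even when every public state of the trunk contains only polylogarithmically many information sets.

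## 1 Introduction

In a perfect information game, a subgame needs to be solved only once, because its value does not depend on how play reached it. With hidden information, the right strategy in a subgame depends on the strategy in the trunk, and the reverse is also true. A method that handles subgames separately must therefore return to them repeatedly. We study how often this is necessary.

Burch, Johanson and Bowling (2014) gave the first such method with a guarantee. Their Theorem 2 bounds the regret of CFR-D after $T$ iterations by
$$\Delta|\mathcal I_{TR}|\sqrt{AT}+TN_S\epsilon_S .$$
Here $\Delta$ is the payoff range, $\mathcal I_{TR}$ is the set of trunk information sets, $A$ bounds the number of actions, $N_S$ counts information sets at subgame roots, and $\epsilon_S$ is the subgame error. To guarantee error $\epsilon$, every subgame is solved on the order of $\Delta^2|\mathcal I_{TR}|^2A/\epsilon^2$ times.

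Later depth-limited methods keep regret minimisation in the trunk, and with it the $1/\sqrt T$ guarantee (Moravčík et al. 2017; Brown et al. 2020; Kovařík et al. 2023). Other work improves the re-solving of a subgame once the trunk is fixed (Brown and Sandholm 2017; Kubíček, Lisý and Sandholm 2026).

Convex optimisation offers better bounds at high accuracy. Cutting plane methods take $\tilde O(N_S)$ iterations in dimension $N_S$ (Vaidya 1996). The closest result to ours is that of Dong et al. (2022), extended to weighted costs by Ghadiri et al. (2024). They minimise a sum of low-dimensional convex functions with, in our notation, $\tilde O(N_S)$ sequential oracle calls. Interior point decomposition needs a number of steps proportional to $\sqrt M$, given derivatives of barriers for the subproblems (Zhao 2001; see also the discussion in Dong et al. 2022).

We give one algorithm that is economical in both iterations and subgame solves. With $L=\ln(N_S\Lambda/\epsilon)$, it uses
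$$O\Big(w^2L^3\sqrt{\min\{M,\Lambda/\epsilon\}}\Big)\ \text{iterations and}\ O(Mw^2L^2)\ \text{solves in total}.$$
The trunk may be arbitrary, and the solves may be inexact. The total exceeds the sequential count of Dong et al. by a factor of about $wL$ when all subgames have the same width. We then show that no algorithm can improve either square root by a polynomial factor.

## 2 Notation and Background

All games are finite, two-player and zero-sum, with perfect recall. We describe a strategy by its realisation plan, which gives the probability that the player's own choices follow each of their action sequences (von Stengel 1996). Plans form a polytope, and expected payoffs are bilinear in the plans. We write $\pi_c(h)$ for the product of the chance probabilities on the path to state $h$.

The *gap* of a profile is the sum of the two players' best response values against it. Its *exploitability* is half its gap.

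We use Farkas' lemma and two other standard facts.

- **Minimax** (Sion 1958). Suppose a function is continuous and concave in one argument, ranging over a compact convex set, and lower semicontinuous and convex in the other, ranging over a convex set. Then the maximum and the infimum may be exchanged.
- **Fenchel–Moreau** (Rockafellar 1970). If $f$ is a proper concave function, the infimum of its affine majorants at $\zeta$ is the largest limit of $f(\zeta_n)$ along sequences $\zeta_n\to\zeta$.

## 3 Decomposition into Subgames

We use the subgames of Burch et al. The game consists of a trunk and $M$ disjoint forests, each closed under descendants. For each player, the roots of a forest are partitioned into augmented information sets, which we call *root sets*. The states in a root set share their owner's action sequence. Every information set that meets a subgame lies below a single root set of its owner.

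Subgame $i$ has $w_i\ge2$ root sets, counting both players. Let $w=\max_iw_i$ and $N_S=\sum_iw_i$. Given a bound $\bar u_i$ on the absolute payoffs in subgame $i$, its *stake* is
$$\Lambda_i=2\bar u_i\sum_{h\text{ a root of subgame }i}\pi_c(h),\qquad\text{and}\qquad \Lambda=\sum_i\Lambda_i .$$
In poker, with a common payoff bound $\bar u$, $\Lambda$ is $2\bar u$ times the number of betting sequences that leave the trunk. It does not grow with the number of deals.

A *range* $r\in\mathbb R^{w_i}_{\ge0}$ gives a weight to each root set. Fix a range and a subgame profile. The *counterfactual best response value* of a root set $I$ is the most its owner can obtain below $I$ against the opponent's strategy. In this value, each root $h$ is weighted by $\pi_c(h)$ times the weight of the opponent's root set containing $h$.

**Definition 1.** A *summary* is a pair $z=(r,q)\in\mathbb R^{w_i}\times\mathbb R^{w_i}$. It is *attainable* if $r\ge0$ and some subgame profile holds the counterfactual best response value of every root set $I$ to at most $q_I$. The set of attainable summaries is $C_i$.

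For example, split rock-paper-scissors after the first player's hidden move. There are four root sets. Uniform play attains the range $(\frac13,\frac13,\frac13,1)$ with $q=0$.

We pair summaries by $\langle z,z'\rangle=r\cdot q'+r'\cdot q$. Write the subgame strategies as plans $\xi,\upsilon$ whose weights at the root sets are given by $r$, and let $u(\xi,\upsilon)$ be the first player's payoff. Attainability is a system of homogeneous linear constraints on $(\xi,\upsilon,r,q)$, so $C_i$ is a convex cone. If $(\xi,\upsilon)$ attains $z$ and $(\xi',\upsilon')$ attains $z'$, then $r'\cdot q\ge u(\xi',\upsilon)-u(\xi,\upsilon')$. Adding the symmetric inequality gives
$$\langle z,z'\rangle\ge0\qquad\text{for all }z,z'\in C_i.\tag{1}$$

**Definition 2.** A *solve* of subgame $i$ takes a range $r\in[0,1]^{w_i}$ and returns an attainable $(r,q)$ with $r\cdot q\le\epsilon_S$. An *iteration* is a batch of solves, at most one per subgame, chosen from the answers to earlier iterations. An algorithm knows the trunk and the stakes, and learns about the subgames only through solves.

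To implement a solve, find a subgame profile with gap at most $\epsilon_S$ at range $r$, and compute the best response values. Burch et al. measure the error separately at each root set. Our measure is at most $w$ times theirs. Unlike in CFR-D, the ranges in one iteration need not come from a single trunk profile.

## 4 Re-Solving from Summaries

Let $\sigma=(x,y)$ be a pair of trunk plans, and let $x^\top Uy$ be the first player's payoff from terminal states in the trunk. The range $r_i(\sigma)\in[0,1]^{w_i}$ induced at subgame $i$ is linear in $\sigma$. If the subgames have counterfactual best response values $q=(q_i)$, the gap in the whole game is
$$G(\sigma,q)=\max_{\sigma'=(x',y')}\Big\{x'^\top Uy-x^\top Uy'+\sum_ir_i(\sigma')\cdot q_i\Big\}.$$
This function is jointly convex. Taking $\sigma'=\sigma$ shows that
$$G(\sigma,q)\ge\sum_ir_i(\sigma)\cdot q_i.\tag{2}$$
For a list $z$ of summaries $z_i=(r_i,q_i)$, define
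$$\Gamma(z)=\min_\sigma\Big\{G(\sigma,q)+\sum_i\Lambda_i\|r_i-r_i(\sigma)\|_\infty\Big\}.$$

**Lemma 1.** *Suppose every $z_i$ is attainable. Combine a minimising $\sigma$ with any subgame profiles attaining the $z_i$. The result has gap at most $\Gamma(z)$. In particular, $\Gamma(z)\ge0$.*

*Proof.* Changing the range from $r_i$ to $r_i(\sigma)$ changes the vector of counterfactual best response values by at most $\Lambda_i\|r_i-r_i(\sigma)\|_\infty$ in $\ell_1$. As a function of $q$, $G$ is nondecreasing and $1$-Lipschitz in $\ell_1$. ∎

The subgame profiles need not be stored. Build the re-solving game of Burch et al. from $r_i$ and $q_i$. If a strategy gives the opponent counterfactual best response values $v_I$, the opponent's best response in that game is worth $\sum_I\max\{q_I,v_I\}$. Since $z_i$ is attainable, every optimal strategy has $v_I\le q_I$ for all $I$.

It remains to find attainable summaries with small $\Gamma$. We will use a dual formula. Writing each norm as a maximum and applying the minimax theorem gives
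$$\Gamma(z)=\max_{\sigma',\ \|q_i'\|_1\le\Lambda_i}\Big\{\sum_i\big\langle z_i,(r_i(\sigma'),q'_i)\big\rangle-G(\sigma',q')\Big\}.\tag{3}$$

## 5 Generating a Trunk Strategy using IE-D

Our algorithm, IE-D, keeps a polyhedron for each subgame and measures it by its inscribed ellipsoids. This measure of progress comes from Tarasov, Khachiyan and Erlikh (1988). Combining cuts with a barrier follows Dong et al. (2022), and using a very steep barrier is in the spirit of Peng, Roos and Terlaky (2002).

Our polyhedra are built around the following observation. A point $(r,q)$ with $r\cdot q$ sufficiently negative claims that both players lose in total, and one solve at range $r$ refutes it. Each polyhedron encloses the claims of this kind that are still unrefuted. The barrier keeps the current summary at a distance from them.

**Theorem 1.** *Let $0<\epsilon<\Lambda$, $\epsilon_S\le\epsilon/N_S$ and $L=\ln(N_S\Lambda/\epsilon)$. IE-D finds a trunk profile and attainable summaries whose re-solved profile has exploitability at most $\epsilon$, using*
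$$O\Big(w^2L^3\sqrt{\min\{M,\Lambda/\epsilon\}}\Big)$$
*iterations. If $n_i$ is the number of solves of subgame $i$, then $\sum_in_i=O(Mw^2L^2)$. Also, $\sum_i\nu_in_i=O(w^2L^2)$ for any probability vector $\nu$ of solving costs supplied in advance.*

### The algorithm

Scale the payoffs so that $\Lambda=1$. Let $a$ be a large absolute constant, and let $a'$ be a constant that is large in terms of $a$. Set
$$d=2w,\quad\tau=(\epsilon/N_S)^{a'},\quad H=4d\ln\frac1\tau,\quad J=ad^2H^2,\quad\theta=\frac1{a\sqrt{J\min\{M,1/\epsilon\}}}.$$
A target $g$ decreases from $g_0=(20N_S)^2$ to $\epsilon$. Put
$$\omega_i=(\Lambda_i+\nu_i+1/M)/3,\qquad\mu_i=g\,\omega_i/J,$$
so that $\sum_i\omega_i=1$. Since $M,d\le2N_S$ and $N_S/\epsilon\ge2$, a large enough $a'$ ensures that, for $\epsilon\le g\le g_0$,
$$\tau\le\mu_i\le1/\tau,\qquad\max\{g_0+1,\,16d^3\}\le1/\tau,\qquad a\tau N_S\le\theta\epsilon.\tag{4}$$

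In each subgame, let $e=(\mathbf 1,2\cdot\mathbf 1)$ and
$$Q(r,q)=r\cdot q+\frac{\epsilon}{N_S}\|r\|_2^2 .$$
Counterfactual values are at most $\|r\|_\infty/2$ in absolute value, so $e+[-1,1]^{2w_i}\subseteq C_i$.

For each subgame we store a polyhedron $P_i=\{p:\langle c_j,p\rangle\ge b_j\ \forall j\}$. Its recession cone is $P_i^\infty=\{p:\langle c_j,p\rangle\ge0\ \forall j\}$. We maintain the following invariant.

**(I)** Every $c_j$ is a nonzero element of $C_i$, and every $b_j\ge0$. Every $p\in P_i^\infty$ with $Q(p)\le-1$ lies in $P_i$.

Initially, the constraints on $p=(r,q)$ are
$$r\ge0,\qquad\langle e,p\rangle\ge\|p\|_\infty,\qquad\langle e,p\rangle\ge1/d.\tag{5}$$
Their normals are the unit vectors in the $q$ coordinates, the vectors $e$ plus or minus a coordinate vector, and $e$. All of these are attainable. Also, $Q(p)\le-1$ forces $\|p\|_\infty\ge w^{-1/2}$, so (I) holds at the start.

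By (I) and (1), $P_i^\infty$ contains both $P_i$ and $C_i$. Since $e$ is interior to $C_i$, large multiples of $e$ are interior to $P_i$.

Let $\mathbb B$ be the Euclidean unit ball. For $p$ interior to $P_i$, let $V_i(p)$ be the largest value of $\ln\det K$ over positive definite $K$ with $p+K\mathbb B\subseteq P_i$. It is concave, because $\ln\det$ is. Define the convex functions
$$\varphi_i(z_i)=\mu_i\exp\Big(2H+\sup_p\big\{V_i(p)-\langle z_i,p\rangle/\sqrt{\mu_i}\big\}\Big),$$
$$\Psi(z)=\Gamma(z)+\sum_i\big(\tau\langle e,z_i\rangle+\varphi_i(z_i)\big).$$

If $\varphi_i(z_i)$ is finite, then $\langle z_i,\cdot\rangle\ge0$ on $P_i^\infty$, since otherwise we could translate an ellipsoid indefinitely along a direction of negative cost. By Farkas' lemma, $z_i$ is then a nonnegative combination of the $c_j$, so it is attainable. Thus whenever $\Psi(z)$ is finite, all its terms are nonnegative and it bounds the gap in Lemma 1.

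IE-D starts with $z_i=20N_Se$ and $g=g_0$. It repeats the following *stage* while $g>\epsilon$.

1. **Settle every subgame, in parallel.** While $\varphi_i(z_i)>dH\mu_i$, find an ellipsoid attaining the supremum in $\varphi_i(z_i)$. Let $\bar p$ be its centre, and let $\mathcal E(t)$ be the ellipsoid scaled by $t$ about $\bar p$.
   - (a) If some $p=(r,q)\in\mathcal E(1/2)$ has $Q(p)\le0$, solve the subgame at $r/\|r\|_\infty$. Add the cut $\langle c,\cdot\rangle\ge0$, where $c$ is the answer.
   - (b) Otherwise, if some $p\in\mathcal E(1/8)$ has $Q(p)<(200d)^{-2}$, add the cut $\langle z_i,\cdot\rangle\ge\langle z_i,\bar p\rangle$.
   - (c) Otherwise, leave the loop.
2. **Update the trunk.** Replace $z$ by a point at which $\Psi$ is within $\tau$ of its infimum. Then add $\tau e$ to each $z_i$.
3. Replace $g$ by $(1-\theta)g$.

The output is $z$, together with the trunk profile from Lemma 1.

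### Analysis

We will show that each stage begins with a second invariant.

**(II)** $\Psi(z)\le g+\epsilon$, and $\langle z_i-\tau e,\cdot\rangle\ge0$ on $P_i$ for every $i$.

The next two lemmas are proved in the appendix.

**Lemma 2.** *Invariant (II) holds initially. Under (I) and (II), the ellipsoid in step 1 exists. Every cut preserves both invariants and multiplies $\varphi_i(z_i)$ by at most $\exp(-1/400)$.*

**Lemma 3.** *Assume (I) and (II), and suppose subgame $i$ has been settled. For a summary $\zeta$, let*
$$E=\inf_{z'}\{\langle z',\zeta\rangle+\varphi_i(z')\},\qquad D=\langle z_i,\zeta\rangle+\varphi_i(z_i)-E\ge0,$$
*and write $Q^-=\max\{-Q,0\}$. If $E$ is finite, then*
$$E-Q(\zeta)\le O\Big(d^2H^2\mu_i+HD+\min\{Q^-(\zeta),\,D^2/\mu_i\}\Big),$$
*with a constant independent of $a$ and $a'$.*

*Proof of Theorem 1.* Consider a stage that begins with (II). Let $\Psi^*$ be the infimum of $\Psi$ after step 1. We claim that
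$$\Psi^*\le\epsilon+(1-2\theta)g.\tag{6}$$
Until we begin counting, implied constants do not depend on $a$ or $a'$.

By (3) and the minimax theorem, there are $\sigma'$ and $q'$ with $\|q'_i\|_1\le\Lambda_i$ such that
$$\Psi^*=\sum_iE_i-G(\sigma',q').$$
Here $E_i$ and $D_i$ are the quantities in Lemma 3 for $\zeta_i=(r_i(\sigma'),q_i')+\tau e$. Using the same $\sigma',q'$ in (3) at the current point gives
$$D:=\sum_iD_i\le\Psi(z)-\Psi^*.$$
By (2), $\sum_iQ(\zeta_i)\le G(\sigma',q')+\epsilon+O(\tau N_S)$. Also $Q^-(\zeta_i)\le2\Lambda_i\le6\omega_i$. Summing Lemma 3 over the subgames and using (4), we get
$$\Psi^*\le\epsilon+O\Big(g/a+HD+\sum_i\min\{\omega_i,\,D_i^2/\mu_i\}\Big).\tag{7}$$

Suppose (6) fails. Then $D<2\theta g$, so $HD\le2g/a$. We bound the last sum in (7) in two ways. A minimum is at most the geometric mean, so the sum is at most
$$\sum_iD_i\sqrt{\omega_i/\mu_i}=D\sqrt{J/g}\le2\theta g\sqrt{J/\epsilon}.$$
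Since $\mu_i\ge g/(3MJ)$, it is also at most
$$3MJD^2/g\le12\,\theta^2MJg .$$
By the choice of $\theta$, one of these bounds is $O(g/a)$. Then (7) gives $\Psi^*\le\epsilon+O(g/a)$, which implies (6) for large $a$. This contradiction proves the claim.

Adding $\tau e$ does not increase any $\varphi_i$, and it increases the other terms of $\Psi$ by $O(\tau N_S)$. So step 2 ends with $\Psi\le\Psi^*+\theta\epsilon$. The second part of (II) holds because each $\varphi_i$ was finite before $\tau e$ was added. Step 3 lowers $\mu_i$, which cannot raise $\varphi_i(z_i)$, since $\langle z_i,\cdot\rangle\ge0$ on $P_i$. Hence (II) holds for the new $g$. At termination $\Gamma(z)\le2\epsilon$, and Lemma 1 gives exploitability at most $\epsilon$.

There are $O(L/\theta)$ stages. Each begins with $\varphi_i(z_i)/\mu_i\le\tau^{-2}$, so by Lemma 2 it makes $O(L)$ cuts per subgame and takes $O(L)$ iterations. As $1/\theta=O\big(w^2L\sqrt{\min\{M,1/\epsilon\}}\big)$, the iteration bound follows.

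Finally, divide the run into $O(L)$ periods, in each of which $g$ varies by at most a factor of two. A period has $O(1/\theta)$ stages, and steps 2 and 3 raise $\Psi$ by at most $\theta\epsilon$ per stage. Since $0\le\Psi\le2g$, the cuts in one period lower $\Psi$ by $O(g)$ in total. A cut in subgame $i$ lowers it by $\Omega(dH\mu_i)=\Omega(g\omega_i/(dH))$. Therefore
$$\sum_i\omega_in_i=O(dHL)=O(w^2L^2).$$
Both remaining claims follow from $3\omega_i\ge\max\{1/M,\nu_i\}$. ∎

The last count covers cuts of both kinds, so the polyhedra occupy $O(Mw^3L^2)$ numbers, whatever the sizes of the subgames. For a fixed game with CFR (Zinkevich et al. 2007) as the subgame solver, the work in the subgames falls from the $O(1/\epsilon^4)$ of CFR-D to $O(\log^2(1/\epsilon)/\epsilon^2)$.

The price is a much heavier trunk update. IE-D solves explicit convex programs and minimises quadratics over ellipsoids. We treat these operations in exact real arithmetic, and Theorem 1 does not count their time or workspace.

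## 6 Games that Need Many Iterations

One might hope for faster convergence when the trunk has little hidden information. We show that the bound of Theorem 1 is essentially the best possible even when the only secrets are one card and one bit.

Lower bounds for parallel convex optimisation usually hide directions in a high-dimensional space (Nemirovski 1994; Bubeck et al. 2019). Our subgames are low-dimensional and can be queried separately. We instead use pointer chasing (Nisan and Wigderson 1993), with a recursive form of the polynomial designs of Nisan and Wigderson (1994).

**Theorem 2.** *Fix $\delta\in(0,1)$ and an integer $c\ge3$. For every large $T$, and for each case below, there is a distribution over games, with an exact subgame solver, such that:*

- *the games share a trunk with at most $T^{2+\delta}$ states, and $M\le T^{2+\delta}$;*
- *payoffs lie in $[-1,1]$;*
- *$w$, and the number of information sets consistent with any public history of the trunk, are at most $(\log T)^{O(1/\delta)}$.*

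*Any randomised algorithm using $T$ iterations, even with $T^c$ arbitrary solves in each, has probability $o(1)$ of returning a trunk profile that extends to one of exploitability at most $\epsilon$. The cases are:*

1. *$\Lambda\le4$ and $\epsilon=T^{-2-\delta}$;*
2. *$\epsilon=T^{-1-\delta}$, with no restriction on $\Lambda$.*

Given bounds $M$ and $\epsilon$, take $T=\lfloor\min\{M,1/\epsilon\}^{1/(2+\delta)}\rfloor$ in case 1. This shows that both square roots in Theorem 1 are optimal. Case 2 shows that $\Lambda$ cannot be replaced by the payoff range $\Delta$.

### Keys

Let $B$ be the least power of two above $(\log T)^{8/\delta}$, and let $N=B^k$ be the least power of $B$ above $T$. Put $s=(c+4)k$, and let $n\in[8s,16s]$ be a power of two. Let $\mathbb F$ be the field with $R=Bn$ elements, partitioned into sets $\mathbb F_0,\dots,\mathbb F_{B-1}$ of size $n$. Put $\rho=s/R\le1/(8B)$.

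A *key* is a polynomial over $\mathbb F$ of degree less than $s$. The set $\Sigma$ of keys has size at least $N^{c+4}$, and distinct keys agree at fewer than $s$ points.

The hidden data are independent uniformly random functions $f_0,\dots,f_{N-1}:\Sigma\to\Sigma$. The *true keys* are $\alpha_0=0$ and $\alpha_{t+1}=f_t(\alpha_t)$.

Encode a pair of keys by the indicator vector $[\beta,\beta']\in\{0,1\}^{\mathbb F^3}$ of the set $\{(y,\beta(y),\beta'(y)):y\in\mathbb F\}$. For keys $\alpha,\alpha'$, let $\psi_{\alpha,\alpha'}$ be the linear function whose coefficient at $(y,b,b')$ is
$$\frac1R\Big(\mathbf 1\{b=\alpha(y),\ b'\ne\alpha'(y)\}-2\rho\,\mathbf 1\{b\ne\alpha(y)\}\Big).$$
The bound on agreements gives
$$\psi_{\alpha,\alpha'}([\beta,\beta'])\in\begin{cases}\{0\}&\text{if }\beta=\alpha,\ \beta'=\alpha',\\ [1-\rho,\,1]&\text{if }\beta=\alpha,\ \beta'\ne\alpha',\\ [-2\rho,\,-\rho/2]&\text{if }\beta\ne\alpha.\end{cases}\tag{8}$$

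### Penalties

Take a tree of depth $k$ in which each internal node has a child for every $(y,b)\in\mathbb F^2$. The root covers the interval $[0,N]$. An internal node's interval is divided into $B$ equal parts, and its child $(y,b)$ covers part $l$ when $y\in\mathbb F_l$. Each node $v$ has a vector of variables $x_v\in[0,1]^{\mathbb F^3}$. Add one more node $*$ above the root, with no variables.

Every node has a nonnegative penalty.

- For a leaf covering $[t,t+1]$, let $h_v=\max\{0,\ \max_{\beta\in\Sigma}\psi_{\beta,f_t(\beta)}(x_v)\}$.
- For an internal node, each sequence of keys $\beta_0,\dots,\beta_B$ defines a *pattern*. The pattern assigns $[\beta_0,\beta_B]$ to $v$, assigns $[\beta_l,\beta_{l+1}]$ to each child $(y,\beta_0(y))$ with $y\in\mathbb F_l$, and assigns zero to the other children. Let $h_v$ be the $\ell_1$ distance from the variables of $v$ and its children to the convex hull of zero and all patterns.
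- Let $h_*$ be the $\ell_1$ distance from $x_{\rm root}$ to the convex hull of the vectors $[\alpha_0,\beta]$, $\beta\in\Sigma$.

Using the patterns of the true keys from the root downwards makes every penalty zero, by (8). Conversely, small penalties reveal the last key. That key is hard to find, because only the leaves depend on the hidden data. The following lemmas, proved in the appendix, make these statements precise.

**Lemma 4.** *There is a rule, independent of the functions $f_t$, that recovers $\alpha_N$ from any $x$ satisfying*
$$\min\Big\{\sum_vh_v,\ \ 2^{k+1}N\max_vh_v\Big\}\le\frac14 .$$

**Lemma 5.** *Suppose an algorithm asks at most $T^c$ questions in each of $T$ rounds. Suppose each question concerns one function $f_t$ and has at most $|\Sigma|^3$ possible answers. Then the algorithm finds $\alpha_N$ with probability $o(1)$.*

### The game

*Proof of Theorem 2.* Each penalty involves at most $m=(R^2+1)R^3$ variables. It is the maximum of finitely many affine functions, with slopes in $[-1,1]$ and constant term in $[-m,m]$.

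Chance deals player one a uniformly random private card from a deck of $Z=kR^5+R^3+1$ cards. One card is blank. Each other card lists a depth $j\in\{0,\dots,k\}$, a child label (omitted if $j=0$), and a coordinate in $\mathbb F^3$.

A token starts at $*$, which has depth $-1$, and moves publicly down the tree until it stops. When the token reaches depth $j-1$, the card names a variable of a child of the current node. Before the token moves or stops, player one privately chooses a bit. Player two observes nothing of this choice. Player one's decision points correspond exactly to the variables, and we let $x$ give the probabilities of choosing $1$.

In case 1, chance moves the token so that its stopping place is uniform over the $M$ nodes. In case 2, player two moves and stops it.

When the token stops at $v$, a subgame begins. Player two chooses one of the affine functions defining $h_v$. She receives:

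- $1/m$ times its slope on the named variable, if that variable occurs in $h_v$ and the bit is $1$;
- $1/m$ times its constant term, if the card is blank;
- zero otherwise.

Each variable of $h_v$ is named by exactly one card. Her best response value against $x$ is therefore
$$\frac{\sum_vh_v}{MZm}\ \text{ in case 1},\qquad\frac{\max_vh_v}{Zm}\ \text{ in case 2}.$$
The game value is zero, so the exploitability is at least half of this quantity.

We check the sizes. For large $T$ we have $n\le\log T$, so $2^k\le n^{2k}\le N^{\delta/4}$ and
$$M\le2R^{2k}=2N^2n^{2k}\le2N^{2+\delta/4}.$$
Also $N\le BT$, and $B$, $Z$ and $m$ are $(\log T)^{O(1/\delta)}$. The trunk has $O(MZ)$ states, with $O(Z)$ information sets per public history. In case 1, the chance weights of all subgame roots sum to at most $2$, so $\Lambda\le4$. In both cases, exploitability at most $\epsilon$ implies the hypothesis of Lemma 4.

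Let the solver return the summary of player two's first best response in a fixed order. This is exact, since player one has no moves in a subgame. Answers away from the leaves do not depend on the hidden data. An answer at a leaf covering $[t,t+1]$ depends only on $f_t$. Given the query, it is specified by a pair $(\beta,f_t(\beta))$ or by the choice of the zero function. So Lemma 5 applies, and the theorem follows. ∎

## 7 Conclusions

The $1/\sqrt T$ guarantee of CFR-D is not a limit of decomposition. With the same kind of subgame solver, exploitability can fall as $\tilde O(w^4\Lambda/T^2)$. High accuracy takes $\tilde O(w^2\sqrt M)$ iterations, and the average subgame is solved only $\tilde O(w^2)$ times. The exponents of $T$ and $M$ are optimal, even for trunks with very little hidden information.

Our lower bound leaves a factor $T^\delta$ and uses polylogarithmic $w$, so it does not determine the best dependence on $w$. We have not tested IE-D in practice, and a cheaper trunk update with the same guarantees would be useful.

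## Appendix: Proofs

For Lemmas 2 and 3 we fix a subgame and drop its index. Write $\ell(p)=\langle z,p\rangle/\sqrt\mu$. The *score* of an ellipsoid $p+K\mathbb B\subseteq P$ is $\ln\det K-\ell(p)$. We first prove two auxiliary lemmas.

**Lemma 6.** *Assume (I). The second part of (II) implies*
$$V(p)\le H+\ell(p)/2,\tag{9}$$
*and an ellipsoid of maximum score exists. If all of (II) holds, then*
$$Q^-(\zeta)\le\frac{\langle z,\zeta\rangle^2}{H^2\mu}\qquad\text{for all }\zeta\in P^\infty.\tag{10}$$

*Proof.* By (5) and central symmetry, an ellipsoid in $P$ centred at $p$ lies in the ball of radius $2\sqrt d\,\langle e,p\rangle$ about the origin. Also $\ell(p)\ge\tau^{3/2}\langle e,p\rangle$. Using (4) and $\ln t\le t$,
$$V(p)\le2w_i\ln\Big(4d^{3/2}\tau^{-3/2}\cdot\frac{\ell(p)}{2d}\Big)\le2d\ln\frac1\tau+\frac{\ell(p)}2 .$$
This proves (9). Since $\ell(p)\ge\tau^{3/2}\|p\|_\infty$, the ellipsoids whose score is at least a given number form a compact set. So the maximum is attained.

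Under (II), every term of $\Psi$ is at most $1/\tau$. Hence $\langle e,z\rangle\le\tau^{-2}$ and $\varphi(z)/\mu\le\tau^{-2}$. For any $p\in P$, the ball of radius $\tau^3$ about $p+\tau^3e$ lies in $p+C\subseteq P$. Its score is at least $-3d\ln(1/\tau)-\ell(p)-1$. As $d\ge4$, this gives
$$\ell(p)\ge2H-(3d+2)\ln(1/\tau)-1\ge H .$$
If $\zeta\in P^\infty$ and $Q(\zeta)<0$, then (I) lets us take $p=\zeta/\sqrt{-Q(\zeta)}$. This proves (10). ∎

Fix an optimal ellipsoid with centre $\bar p$, and let $|\cdot|$ be the norm in which it has radius one. The *deficit* of another ellipsoid is the amount by which its score falls short of the maximum. Let $\kappa(p)$ be the least deficit of an ellipsoid centred at $p$. The function $\kappa$ is convex and nonnegative, and $\kappa(\bar p)=0$.

**Lemma 7.** *An ellipsoid in $P$ with deficit at most $1/400$ has its centre in the interior of $\mathcal E(1/8)$, and contains $\mathcal E(1/2)$ in its interior. Every $p\in P$ with $\ell(p)\le\ell(\bar p)$ satisfies $|p-\bar p|\le70d$.*

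*Proof.* Change coordinates so that the optimal ellipsoid is $\mathbb B$. Let $u+K\mathbb B\subseteq P$ have deficit $\gamma$, with $K$ positive definite. If $u/2+K'\mathbb B\subseteq P$, optimality of $\mathbb B$ and linearity of $\ell$ give
$$\gamma\ge2\ln\det K'-\ln\det K.$$

By convexity we may take $K'=(I+K)/2$. Hence
$$\gamma\ge\sum_\lambda\ln\frac{(1+\lambda)^2}{4\lambda},$$
where the sum is over the eigenvalues of $K$. Every term is nonnegative, so $\gamma\le1/400$ forces all eigenvalues into $(3/4,4/3)$.

We may also take $K'=(K+uu^\top/4)^{1/2}$. To see this, let $\{p:y\cdot(p-u/2)\le b\}$ be a halfspace containing $P$. Then $b+y\cdot u/2\ge|y|$ and $b-y\cdot u/2\ge|Ky|$. So $b\ge0$, and multiplying the two inequalities gives
$$b^2\ge y^\top Ky+(y\cdot u)^2/4=|K'y|^2 .$$
Consequently $\gamma\ge\ln(1+u^\top K^{-1}u/4)$. If $\gamma\le1/400$, this is at least $\ln(1+3|u|^2/16)$, and so $|u|<1/8$. Together with the eigenvalue bound, this proves the first claim.

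Convexity of $\kappa$ now gives $\kappa(p)\ge|p|/50$ whenever $|p|\ge1/8$. If $p\in P$ and $\ell(p)\le\ell(\bar p)$, then $p/2+\mathbb B/2$ lies in $P$ and has deficit at most $d\ln2$. Hence $|p|\le100d\ln2<70d$. ∎

**Proof of Lemma 2.** Initially, the second part of (II) follows from (5). Also $\ell\ge\sqrt J/d\ge6H$ on $P$, so (9) gives $\varphi_i(z_i)\le\mu_i$. To bound $\Gamma$, use an equilibrium $\sigma$ of the trunk with zero payoffs at the subgame roots, so that $G(\sigma,0)=0$. Then
$$\Psi(z)\le20N_S(2N_S+1+4\tau N_S)+g_0/J\le g_0 .$$
Existence of the ellipsoid is part of Lemma 6.

Consider a cut of type (a). The point $p=(r,q)$ is interior to $P$, so $t=\|r\|_\infty>0$. The answer $c=(r/t,q^*)$ is nonzero and attainable, and
$$t\langle c,p\rangle=r\cdot q+t\,r\cdot q^*\le r\cdot q+t^2\epsilon_S\le Q(p)\le0 .$$
Thus $p$ is not interior to the new polyhedron. The same constraint is added to $P$ and to $P^\infty$, so (I) is preserved.

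Consider a cut of type (b), caused by a point $p$. For $|u|=1$, the function $t\mapsto Q(p+tu)$ has degree at most two and is positive for $|t|\le3/8$. If it is negative anywhere, it factors as $Q(p)(1-\lambda_1t)(1-\lambda_2t)$ with real $|\lambda_1|,|\lambda_2|\le8/3$. For $|t|\le70d+1/8$ we therefore have
$$Q(p+tu)\ge-Q(p)\,(1+8|t|/3)^2>-1 .$$
By Lemma 7, this covers every point removed by the cut. The normal $z$ is nonzero and attainable, and $\langle z,\bar p\rangle\ge0$. So (I) is preserved. The point $\bar p$ is not interior to the new polyhedron.

In both cases, some point of $\mathcal E(1/2)$ is no longer interior. By Lemma 7, every remaining ellipsoid has deficit greater than $1/400$. This gives the claimed decrease in $\varphi(z)$, and (II) is preserved. ∎

**Proof of Lemma 3.** The identity $\exp(t)=\sup_{s>0}s(t+1-\ln s)$ gives
$$\varphi(z')=\sup_{s>0,\ p}\big\{E(s,p)-\langle z',s\sqrt\mu\,p\rangle\big\},\qquad E(s,p)=\mu s\big(V(p)+2H+1-\ln s\big).$$
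The function $E(s,p)$ is jointly concave in $s$ and $\zeta=s\sqrt\mu\,p$. By Fenchel–Moreau, every pair $(\zeta,E)$ in the lemma is a limit of pairs $(s\sqrt\mu\,p,\ E(s,p))$. The desired inequality is continuous in $(\zeta,E)$, so it suffices to prove it for pairs of this form.

Put $s_0=\varphi(z)/\mu$ and $b=\langle z,\zeta\rangle=\mu s\,\ell(p)\ge0$. Substitution gives
$$D=\mu s\,\kappa(p)+\mu\big(s\ln(s/s_0)-s+s_0\big),\tag{11}$$
and both terms are nonnegative. By (9) and $s(1-\ln s)\le1$, we have $E\le b/2+3H\mu s+\mu$. Also $b\le E+D$. Together these give
$$\max\{E,b\}\le2D+6H\mu s+2\mu.\tag{12}$$

First suppose that $s\le3dH$ or $D\ge\mu s/400$. Then $\mu s=O(dH\mu+D)$, so (12) gives $\max\{E,b\}=O(dH^2\mu+HD)$. Since $\zeta\in P^\infty$, (10) gives $Q^-(\zeta)=O(d^2H^2\mu+D^2/\mu)$. These two bounds imply the claim.

Otherwise, $s>3dH$ and $D<\mu s/400$. Then (11) gives $\kappa(p)<1/400$ and $s_0>s/3>dH$. The first inequality puts $p$ in $\mathcal E(1/8)$, by Lemma 7. The second shows that settling ended through rule (c). Hence $Q(\zeta)\ge\mu s^2/(200d)^2$, and (12) yields
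$$E-Q(\zeta)\le O(H\mu s)-\frac{\mu s^2}{(200d)^2}\le O(d^2H^2\mu).\qquad∎$$

We now turn to the lower bound, and use the notation of Section 6.

**Proof of Lemma 4.** For a node $v$ covering $[t,t']$, write $\psi_v=\psi_{\alpha_t,\alpha_{t'}}$. Call its children $(y,\alpha_t(y))$ *true*. Define
$$W_v=h_v+\frac2n\sum_{u\text{ a true child of }v}W_u .$$
We show by induction that $W_v\ge\psi_v(x_v)$. At a leaf, this follows from the definition of $h_v$.

At an internal node, consider the linear function
$$\Phi=\frac2n\sum_{u\text{ a true child of }v}\psi_u(x_u)-\psi_v(x_v).$$
We use (8) to check that $\Phi\ge0$ on every pattern $\beta_0,\dots,\beta_B$.

- If $\beta_0\ne\alpha_t$, fewer than $s$ true children have nonzero vectors. So $\Phi\ge-4\rho s/n+\rho/2\ge0$.
- If all the keys are true, then $\Phi=0$.
- Otherwise $\beta_0=\alpha_t$ and a later key is wrong. Each part of the interval then has $n$ true children, all carrying that part's pair of keys. The part ending at the first wrong key has value at least $1-\rho$, and every other part has value at least $-2\rho$. So $\Phi\ge2(1-2\rho B)-1\ge0$.

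The coefficients of $\Phi$ lie in $[-1,1]$, so $h_v+\Phi\ge0$ everywhere. By the induction hypothesis, $W_v\ge h_v+\Phi+\psi_v(x_v)\ge\psi_v(x_v)$.

The recovery rule finds a convex combination $\sum_\beta\lambda_\beta[\alpha_0,\beta]$ nearest to $x_{\rm root}$ in $\ell_1$, and returns the key with the largest weight. By (8),
$$(1-\rho)(1-\lambda_{\alpha_N})\le\psi_{\rm root}(x_{\rm root})+h_*\le W_{\rm root}+h_* .$$
The right side is a combination of penalties with coefficients in $[0,1]$. These coefficients sum to $1+\sum_{j=0}^k(2B)^j\le2^{k+1}N$. Under the hypothesis, the right side is therefore at most $1/4$, and so $\lambda_{\alpha_N}>1/2$. ∎

**Proof of Lemma 5.** Fix the algorithm's random choices, and add empty rounds until there are $N-1$. Let $X_t$ consist of the answers in the first $t$ rounds together with $\alpha_0,\dots,\alpha_t$. Fixing $X_t$ imposes a separate condition on each function, so the functions remain independent given $X_t$. Let $\eta_t$ be the expected total variation distance from uniform of $\alpha_{t+1}$ given $X_t$. Then $\eta_0=0$.

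Let $Y$ consist of the answers about $f_{t+1}$ in round $t+1$. For a key $\beta$, let $\chi(\beta)$ be the total variation distance from uniform of $f_{t+1}(\beta)$ given $(X_t,Y)$. Conditional independence has two consequences:

- the law of $f_{t+1}$ given $X_{t+1}$ equals its law given $(X_t,Y)$;
- the law of $\alpha_{t+1}$ given $(X_t,Y)$ equals its law given $X_t$.

Hence
$$\eta_{t+1}=\mathbb E\,\chi(\alpha_{t+1})\le\eta_t+\frac1{|\Sigma|}\sum_\beta\mathbb E\,\chi(\beta).$$

The values $f_{t+1}(\beta)$ are independent before conditioning. So the sum of their mutual informations with $(X_t,Y)$ is at most the entropy of $(X_t,Y)$, which is at most $4N^{c+1}\ln|\Sigma|$. Pinsker's inequality and concavity of the square root give
$$\eta_{t+1}\le\eta_t+\sqrt{2N^{c+1}\ln|\Sigma|\,/\,|\Sigma|}=\eta_t+o(1/N),$$
because $|\Sigma|\ge N^{c+4}$. The output is determined by $X_{N-1}$. It therefore equals $\alpha_N$ with probability at most $1/|\Sigma|+\eta_{N-1}=o(1)$. ∎
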